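\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[A short proof of the $\log K$ limit]{A short proof of the $\log K$ limit for individual-based models with power law mutation rate}
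\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an asexual population with logistic competition, carrying capacity $K$, and mutations of probability $K^{-1/\alpha}$ along the edges of a finite directed graph. Coquille, Kraut and Smadi showed that, on the time scale $\log K$, the exponents of the subpopulation sizes converge to an explicit piecewise affine function. We give a short, self-contained proof of their theorem, without couplings, limit theorems for branching processes, or large deviations. Doob's inequality shows that the noise in the exponents is negligible at every population size. The rest of the argument is deterministic and consists of compactness, a maximum principle, and one exit time per invasion.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Adaptive dynamics} describes evolution in a fitness landscape that is shaped by the population itself. In the individual-based models of Fournier and M\'el\'eard \cite{FM}, individuals reproduce, mutate and die, and competition keeps their number of the order of a carrying capacity $K$. If each invasion is over before the next mutant is born, one obtains the jump processes of \cite{Cha,CM}. Under the larger mutation probability
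\[
\mu_K=K^{-1/\alpha},\qquad\alpha>0,
\]
many mutant populations are present at once. Their sizes are powers of $K$, and the exponents move on the time scale $\log K$. This regime was analysed for linearly ordered traits in \cite{DM,BCS,CMT}, and Kraut and Bovier \cite{KB} treated a deterministic analogue on general graphs. Coquille, Kraut and Smadi \cite{CKS} then found the limit of the exponents in the stochastic model on any finite graph. Their theorem underlies the study of metastability in \cite{EK}; see \cite{BK} for a survey.

The proof in \cite{CKS} encloses each subpopulation between branching processes with time-dependent immigration. It runs two inductions on the graph distance, inside an induction on the appearance times of mutants, inside an induction on the invasions. It also imports the analysis of the comparison processes from Champagnat, M\'el\'eard and Tran \cite{CMT}, and an exit time estimate for the residents from \cite{CM}. The same comparison method is used in recent extensions such as \cite{CCF}, and we know of no other proof of the theorem.

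In this paper we work with the population process itself and keep only the induction on the invasions. Three observations make this possible.
\begin{itemize}
\item The quadratic variation of $\log(1+N_w)$, where $N_w$ counts the individuals of trait $w$, is controlled by its own drift. Its martingale part is therefore of order at most $\sqrt{\log K}$, however small $N_w$ is and however many mutants arrive. Growth, immigration and extinction can all be read off from one drift inequality.
\item Every limit point of the exponents solves an obstacle problem. Between two invasions, convexity and a maximum principle identify the solution for all traits at once.
\item When the densities leave a fixed neighbourhood of the resident equilibrium, they follow a Lotka--Volterra orbit that has stayed in this neighbourhood at all negative times. Such an orbit must contain a fit mutant. This single fact shows both that the residents stay in place and that the next invasion occurs.
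\end{itemize}

The general strategy has precedents. Passing to the limit in the logarithm of a population size is the Hamilton--Jacobi approach of \cite{DJMP}. Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT1} carried it out by semimartingale decomposition and compactness for a supercritical branching model in which all subpopulations are large. Their later work \cite{CMMT2} allows extinction, still without competition, and uses large deviations. Our treatment of the densities combines Kurtz's law of large numbers \cite[Chapter 11]{EtK} with the limit orbit arguments familiar from asymptotic pseudotrajectories \cite{Ben} and the Butler--McGehee lemma \cite{FW}. The formula for the limit is that of \cite{CKS}, which builds on \cite{KB,CMT}. No result from these works is used in the proof.

Section \ref{sec:results} contains the model and the statements. A few hypotheses that are implicit in \cite{CKS} are written out there, and Section \ref{sec:examples} shows that the theorem fails without two of them. The proof is in Section \ref{sec:proof}, apart from a short martingale computation in the Appendix.

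\section{Convergence on the $\log K$-time scale}\label{sec:results}

\subsection{Model}
Let $\mathcal G=(V,E)$ be a finite directed graph, possibly with loops. Fix birth rates $b_v>0$, death rates $d_v\ge0$, and competition coefficients $c_{v,w}\ge0$ with $c_{v,v}>0$. Let $m(v,\cdot)$ be probability measures on $V$ with $m(v,w)>0$ exactly when $(v,w)\in E$. The population process $N^K=(N^K_w)_{w\in V}$ has the transitions
\begin{align*}
N_w&\mapsto N_w+1&&\text{at rate }(1-\mu_K)b_wN_w+\mu_K\sum_{u\in V}b_um(u,w)N_u,\\
N_w&\mapsto N_w-1&&\text{at rate }\Big(d_w+\sum_{v\in V}c_{w,v}N_v/K\Big)N_w.
\end{align*}
Its generator is denoted by $\LL$, and its exponents are
\[
\beta^K_w(t):=\frac{\log(1+N^K_w(t\log K))}{\log K}.
\]
Let $d(u,w)\in[0,\infty]$ be the directed graph distance and $d(\bv,w):=\min_{v\in\bv}d(v,w)$. We write $u\to w$ if $d(u,w)=1$. The associated Lotka--Volterra system on $\R_+^V$ is
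\begin{equation}\label{LV}
\dot n_w=g_w(n)\,n_w,\qquad g_w(n):=b_w-d_w-\sum_{v\in V}c_{w,v}n_v .
\end{equation}
The support of a solution does not change in time, so each face $\R_+^{\bu}$, $\bu\subset V$, is invariant.

\begin{definition}
An equilibrium $\bar n(\bu)\in\R_+^{\bu}$ is the \emph{attracting equilibrium} of $\bu$ if it is asymptotically stable within $\R_+^{\bu}$ and attracts every solution with support $\bu$. The traits in its support $\bv$ are called \emph{resident}. The \emph{invasion fitness} of $w$ is $f_{w,\bv}:=g_w(\bar n(\bu))$, which vanishes for $w\in\bv$. The trait $w$ is \emph{fit} if $f_{w,\bv}>0$ and \emph{unfit} if $f_{w,\bv}<0$.
\end{definition}

\subsection{Results}
Fix a nonempty set $\bv_0\subset V$.

\begin{assumption}\label{ass}
As $K\to\infty$:
\begin{enumerate}[(1)]
\item $\beta^K_w(0)\to\beta_w(0):=(1-d(\bv_0,w)/\alpha)_+$ in probability, for all $w\in V$;
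\item $\PP(N^K_w(0)=0)\to1$ whenever $\beta_w(0)=0$;
\item if $\bv_0$ has more than one element, its traits have sizes of order $K$, that is, $\log(N^K_v(0)/K)$ is bounded in probability for $v\in\bv_0$.
\end{enumerate}
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.2]{CKS}}]\label{thm}
Let $\alpha\in(0,\infty)\setminus\N$ and let Assumption \ref{ass} hold. Define $\beta$ and $T_0$ by the following construction, and assume that $f_{w,\bv_k}\ne0$ for $w\notin\bv_k$ at each of its steps.
\begin{enumerate}[(i)]
\item Put $s_0:=0$. If $\bv_0$ has no attracting equilibrium with support $\bv_0$, stop and put $T_0:=0$.
\item For $k\ge1$, the $k$-th invasion time is
\[
s_k:=\inf\{t>s_{k-1}:\beta_w(t)=1\text{ for some }w\notin\bv_{k-1}\}.
\]
If $l_k$ is the invading trait, $\bv_k$ is the support of $\bar n(\bv_{k-1}\cup\{l_k\})$.
\item For $s_{k-1}\le t\le s_k$,
\begin{equation}\label{beta}
\beta_w(t):=\max_{u\in V}\Big[\beta_u(s_{k-1})+(t-t_{u,k})_+\,f_{u,\bv_{k-1}}-\frac{d(u,w)}{\alpha}\Big]\vee0,
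\end{equation}
where $t_{w,k}:=s_{k-1}$ if $\beta_w(s_{k-1})>0$, and otherwise
\begin{equation}\label{twk}
t_{w,k}:=\inf\{t\ge s_{k-1}:\beta_u(t)=1/\alpha\text{ for some }u\to w\}.
\end{equation}
\item Stop and put $T_0:=s_k$ if one of the following occurs:
\begin{enumerate}[(a)]
\item more than one $w\notin\bv_{k-1}$ has $\beta_w(s_k)=1$;
\item $\bv_{k-1}\cup\{l_k\}$ has no attracting equilibrium;
\item a trait $w$ dies out at $s_k$: $\beta_w(s_k)=0$ and $\beta_w>0$ just before $s_k$;
\item a trait $w$ arises at $s_k$: $\beta_w(s_k)=0$ and $\beta_u(s_k)=1/\alpha$ for some $u\to w$.
\end{enumerate}
If this never happens, put $T_0:=\sup_ks_k$, and extend $\beta$ to $T_0$ by continuity if $T_0<\infty$.
\end{enumerate}
Then, for every $T>0$, $\beta^K$ converges to $\beta$ in probability, uniformly on $[0,T\wedge T_0]$, and hence in $\mathbb D([0,T\wedge T_0],\R_+^V)$.
\end{theorem}

Put $\bu_0:=\bv_0$ and $\bu_k:=\bv_{k-1}\cup\{l_k\}$. The proof also yields the limit of the densities.

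\begin{proposition}\label{prop}
Under the same assumptions, if $s_k<T_0$, then $N^K(t\log K)/K$ converges to $\bar n(\bu_k)$ in probability, uniformly for $t$ in compact subsets of $(s_k,s_{k+1})$.
\end{proposition}

\begin{remark}[Comparison with the statement in \cite{CKS}]
We have made the following points explicit. Numbers refer to the arXiv version of \cite{CKS}.
\begin{itemize}
\item Birth rates are positive, and equilibria are both stable and globally attractive, as in Lemma A.5 there. The condition $f_{w,\bv}\neq0$ can only concern non-resident traits.
\item Assumption \ref{ass}(2) is part of the induction hypothesis of \cite{CKS} (Assumption 1 there). It is necessary by Example \ref{ex1}.
\item In \cite{CKS}, initial sizes of order $K$ are announced in the introduction and are needed to initialise the proof through Lemma A.5(ii), although the displayed hypothesis mentions only exponents. We show that exponents suffice for a single initial resident. For several initial residents we keep the hypothesis, and we do not know whether it can be dropped.
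\item Rule (d) is printed in \cite{CKS} as $s_k=t_{w,k}$. This overlooks a trait that dies out during $(s_{k-1},s_k)$ and arises again exactly at $s_k$, and Example \ref{ex2} shows that the conclusion can then fail. By Remark \ref{rem:reappear}, our proof covers every such reappearance except those of the kind in that example.
\end{itemize}
\end{remark}

\begin{remark}\label{rem:unique}
Up to time $t$, formula \eqref{beta} involves only the times $t_{u,k}<t$, so these times can be computed in increasing order. Moreover, \eqref{beta}--\eqref{twk} have only one solution on any interval starting at $s_{k-1}$. Indeed, two solutions agree up to and including the earliest time $t_{w,k}$ on which they disagree, and then \eqref{twk} gives this time the same value for both.
\end{remark}

\begin{remark}\label{rem:init}
The proof uses only the following properties of $\beta(0)\in[0,1]^V$. It equals $1$ exactly on $\bv_0$, and $\beta_w(0)\ge\beta_u(0)-1/\alpha$ for $u\to w$, with strict inequality if $\beta_w(0)=0$. The theorem thus holds for all such initial exponents. For those of Assumption \ref{ass}, the strict inequality follows from $\alpha\notin\N$.
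\end{remark}

\section{Two degenerate situations}\label{sec:examples}

The examples below apply Theorem \ref{thm} through Remark \ref{rem:init}. They play no part in the proof. In both, $\bv_0=\{0\}$, $b_v=2$, $d_v=c_{v,v}=1$, and $c_{w,v}=1-f_{w,v}$ for prescribed fitnesses $f_{w,v}\le1$.

\begin{example}\label{ex1}
Let $V=\{0,1\}$, with loops only, and $f_{1,0}=1$. The construction gives $\beta_1\equiv0$. If trait $1$ starts with a small exponent $\eps>0$, however, then $\beta^K_1(1/2)\to\eps+1/2$. Letting $\eps=\eps_K\to0$ slowly, we get initial states that satisfy Assumption \ref{ass}(1) and for which $\beta_1^K(1/2)\to1/2$.
\end{example}

\begin{example}\label{ex2}
Let $\alpha=3/2$ and $V=\{0,\dots,4\}$, with edges from $0$ to all other traits, the edge $(3,4)$, and loops at $1,2,4$. Take
\[
f_{1,0}=f_{2,1}=f_{3,1}=f_{4,2}=1,\qquad f_{2,0}=\tfrac12,
\]
and $f_{w,v}=-4$ for all other $w\ne v$. Trait $1$ replaces $0$ at $s_1=2/3$, and trait $2$ replaces $1$ at $s_2=1$, with
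\[
\beta(s_1)=(1,1,\tfrac23,\tfrac13,\tfrac13),\qquad\beta(s_2)=(0,1,1,\tfrac23,0).
\]
Traits $0$ and $4$ die out strictly before $s_2$, and $t_{0,2}=t_{4,2}=s_1$. So neither (c) nor the condition $s_2=t_{w,2}$ stops the construction. If we continue it, we find $t_{4,3}=1$ and $\beta_4(3/2)=1/2$.

Now start trait $2$ with exponent $1/3+\eps$, for a small $\eps>0$. Then $s_2=1-\eps$, the exponent of trait $3$ peaks at $2/3-\eps<1/\alpha$, and $\beta^K_4(3/2)\to0$. Letting $\eps=\eps_K\to0$ slowly, we get initial states that satisfy Assumption \ref{ass} and for which $\beta_4^K(3/2)\to0$.
\end{example}

\section{Proof of Theorem \ref{thm} and Proposition \ref{prop}}\label{sec:proof}

The proof has four parts.
\begin{enumerate}
\item We bound the drifts and discard the martingales. After this, nothing is random.
\item We extract a limit $y$ of the exponents and derive three local rules for it.
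\item We show that these rules force \eqref{beta} while the environment is constant.
\item We follow the densities from one invasion to the next.
\end{enumerate}

\subsection{Definitions and first properties}
Write $L=\log K$, $\mu=\mu_K$, $N=N^K$ and $X=N/K$. The processes $N$ and $X$ run in the original time. We denote the $\ell^1$-norm by $|\cdot|$, and constants that do not depend on $K$ by $C$. Put $B=\max_vb_v$, $\kappa=\min_vc_{v,v}/|V|$, and
\[
I_w=\mu\sum_{u\to w}b_um(u,w)N_u,\qquad Y_w=\sum_{u\in V}\mu^{d(u,w)}N_u .
\]
Thus $I_w$ is the rate at which other traits produce mutants of trait $w$. The coordinate $N_w$ increases at rate $b_w'N_w+I_w$, where $(1-\mu)b_w\le b'_w\le b_w$. It decreases at rate $D_wN_w$, where $D_w=b_w-g_w(X)$.

The inequalities $z/(1+z)\le\log(1+z)\le z$ give the basic estimate
\begin{equation}\label{drift}
g_w(X)-\mu b_w+\frac{I_w-2b_w}{N_w+2}\;\le\;\LL\log(1+N_w)\;\le\;\frac{g_w(X)N_w+I_w}{N_w+1}.
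\end{equation}
Since $d(u,w)\le d(v,w)+1$ for $u\to v$, we have $\sum_v\mu^{d(v,w)}I_v\le BY_w$. Hence
\begin{equation}\label{driftY}
\LL\log(1+Y_w)\le\frac{\LL Y_w}{1+Y_w}\le2B .
\end{equation}
Finally, using the Cauchy--Schwarz inequality for the second bound,
\begin{equation}\label{driftX}
\LL X_w=g_w(X)X_w+O(\mu|X|),\qquad\LL|X|\le B|X|-\kappa|X|^2 .
\end{equation}

We may take $N(0)$ deterministic. Indeed, outside an event of arbitrarily small probability, $N(0)$ lies in finite sets $S_K$ such that every sequence chosen from them satisfies Assumption \ref{ass}, and we can condition on the least favourable state in $S_K$. Note that $|X(0)|=K^{o(1)}$. For a function $\phi$ of the state, let
\[
M^\phi(t)=\phi(N(t))-\phi(N(0))-\int_0^t\LL\phi(N(r))\,dr .
\]
The following lemma, proved in the Appendix, is the only probabilistic input.

\begin{lemma}\label{lem:good}
There are $\eps_K\to0$ and events $G_K$ with $\PP(G_K)\to1$ on which, for all $w\in V$ and up to time $L/\eps_K$:
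\begin{enumerate}[(a)]
\item $|M^\phi|\le\eps_KL$ for $\phi=\log(1+N_w)$ and for $\phi=\log(1+Y_w)$;
\item $|M^\phi|\le\eps_K$ for $\phi=X_w$;
\item no other trait produces a mutant of trait $w$ at a time when $I_w\le L^{-2}$.
\end{enumerate}
\end{lemma}

\emph{From now on we fix, for each $K$, an arbitrary trajectory in $G_K$.} It suffices to show that every subsequence of these trajectories has a further subsequence along which the asserted limits hold. We pass to subsequences without changing notation.

\begin{lemma}\label{lem:dens}
\begin{enumerate}[(a)]
\item We have $|X(t)|\le C+C/(t+|X(0)|^{-1})$ for $t\le L/\eps_K$. In particular, on this interval $|X|\le K^{o(1)}$, $X$ is bounded after time $1$, and $\int_0^1|X|=o(L)$.
\item Let $t_K=O(L)$, with $t_K\ge1$ unless $X(0)$ is bounded. Along a subsequence, $X(t_K+\cdot)$ converges locally uniformly on $[0,\infty)$ to a solution of \eqref{LV}. If $t_K\to\infty$, the same holds on $\R$.
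\end{enumerate}
\end{lemma}

\begin{proof}
The function $z=|X|-\sum_wM^{X_w}$ is absolutely continuous and equals $|X|+o(1)$. By \eqref{driftX}, $\dot z\le-\kappa z^2/2$ whenever $z$ exceeds some constant $R$. So $z(t)\le R\vee(1/z(0)+\kappa t/2)^{-1}$, which gives (a). On bounded time windows around $t_K$ as in (b), $X$ is bounded and satisfies the integral form of \eqref{LV} up to $o(1)$, by \eqref{driftX} and Lemma \ref{lem:good}(b). The Arzel\`a--Ascoli theorem gives (b).
\end{proof}

\subsection{Limit points of the exponents}

\begin{lemma}\label{lem:compact}
Along a subsequence, $\beta^K$ converges locally uniformly on $[0,\infty)$ to a continuous function $y$. With $p_w:=\max_{u\to w}y_u-1/\alpha$ and $\max\emptyset=-\infty$, it satisfies
\begin{equation}\label{obstacle}
p_w\vee0\le y_w\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$. All errors below are uniform on $[0,T]$. By Lemma \ref{lem:dens}(a), $\beta_w^K\le1+o(1)$. Put $\gamma^K_w(t)=L^{-1}\log(1+Y_w(tL))$ and $J_w=I_w/(N_w+2)$. Then
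\begin{equation}\label{gamma}
\beta^K_w\le\gamma^K_w=\max_{u\in V}\big[\beta^K_u-d(u,w)/\alpha\big]+o(1).
\end{equation}
By \eqref{drift}, \eqref{driftY} and Lemmas \ref{lem:good}(a) and \ref{lem:dens}(a), for $s\le t$,
\begin{align}
\beta^K_w(t)-\beta^K_w(s)&\ge-C(t-s)+\int_s^tJ_w(rL)\,dr-o(1),\label{down}\\
\gamma^K_w(t)-\gamma^K_w(s)&\le C(t-s)+o(1).\label{up}
\end{align}
Call $s$ \emph{balanced} if $s=0$ or $\sum_wJ_w(sL)\le L$. At a balanced time, $\beta^K_u-1/\alpha\le\beta^K_w+o(1)$ whenever $u\to w$, and so $\gamma^K=\beta^K+o(1)$. By \eqref{down}, $\int_0^TJ_w(rL)\,dr\le C$. Hence every $t\le T$ is preceded by a balanced time $s$ with $t-s=O(1/L)$, and
\[
\beta^K_w(t)\le\gamma^K_w(t)\le\gamma^K_w(s)+o(1)\le\beta^K_w(s)+o(1)\le\beta^K_w(t)+o(1).
\]
So $\gamma^K=\beta^K+o(1)$ at all times. Now \eqref{down} and \eqref{up} give $|\beta^K_w(t)-\beta^K_w(s)|\le C|t-s|+o(1)$, and the Arzel\`a--Ascoli theorem provides $y$. The lower bound in \eqref{obstacle} follows from \eqref{gamma}.
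\end{proof}

We fix such a limit $y$. Our goal is to prove that $y=\beta$. We say that $w$ is \emph{absent at $t$} if $N_w(tL)=0$ for all large $K$.

\begin{lemma}\label{lem:rules}
Let $0\le s<t$.
\begin{enumerate}[(a)]
\item If $y_w>0$ on $[s,t]$, then $y_w(t)-y_w(s)\ge\int_s^tg_w(X(rL))\,dr-o(1)$. If $y_w>p_w\vee0$ on $[s,t]$, the two sides differ by $o(1)$.
\item If $p_w<0$ on $[s,t]$ and $w$ is absent at $s$, then $w$ is absent at $t$.
\item If $p_w<0$ and $y_w=0$ on $[s,t]$, and $g_w(X)\le-\delta<0$ on $[sL,tL]$ for large $K$, then $w$ is absent at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_w>0$ on $[s,t]$, then $N_w$ exceeds a positive power of $K$ on $[sL,tL]$. If also $y_w>p_w$, then $I_w/N_w\to0$ uniformly there. So (a) follows from \eqref{drift} and Lemma \ref{lem:good}(a).

If $p_w<0$ on $[s,t]$, then $I_w\le L^{-2}$ on $[sL,tL]$ for large $K$. By Lemma \ref{lem:good}(c), trait $w$ receives no mutants, which proves (b). In case (c), suppose that $N_w(tL)>0$ for infinitely many $K$. For these $K$, if large, $N_w\ge1$ throughout $[sL,tL]$, so the right side of \eqref{drift} is at most $-\delta/2+o(1)$. This gives $y_w(t)<y_w(s)$, a contradiction.
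\end{proof}

\subsection{Dynamics in a constant environment}
We call a time $s$ \emph{regular} if every trait $w$ with $y_w(s)=0$ is absent at $s$ and has $p_w(s)<0$.

\begin{lemma}\label{lem:phase}
Let $s$ be regular and $s<s'<\infty$. Suppose that $g_w(X(tL))\to f_w$ locally uniformly in $t\in(s,s')$, for all $w$. Then $y$ solves \eqref{beta}--\eqref{twk} on $[s,s']$, with initial time $s$ and fitnesses $f_w$. Moreover, if $f_w\ne0$, $p_w(s')<0$, and $y_w=0$ just before $s'$, then $w$ is absent at $s'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rules}(a) and continuity, for $s\le r<t\le s'$,
\begin{equation}\label{slope}
\begin{aligned}
y_w(t)-y_w(r)&\ge f_w\,(t-r)&&\text{if }y_w>0\text{ on }(r,t),\\
y_w(t)-y_w(r)&= f_w\,(t-r)&&\text{if }y_w>p_w\vee0\text{ on }(r,t).
\end{aligned}
\end{equation}
Let $\tau_w=\inf\{t\ge s:y_w(t)>0\}\wedge s'$ and
\[
h_w(t)=y_w(s)+(t-\tau_w)_+f_w,\qquad H_w=\max_{u\in V}\big[h_u-d(u,w)/\alpha\big]\vee0 .
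\]
Note that $y_w=h_w$ on $[s,\tau_w]$. We first show that $y=H$ on $[s,s']$, and then identify the times $\tau_w$.

\step{Lower bound.} If $y_w(r)>0$, then $y_w(t)\ge y_w(r)+f_w(t-r)$ for all $t\in[r,s']$. Indeed, \eqref{slope} gives this up to the next zero of $y_w$, and beyond such a zero the right side is negative. Letting $r$ decrease to $\tau_w$ through such times, we get $y_w\ge h_w$. Then \eqref{obstacle}, applied along shortest paths, gives $y\ge H$.

\step{Convexity.} Each $h_u$ is convex or nonpositive, so $H_w$ is convex. On $[\tau_w,s']$, the function $H_w-h_w$ is convex and nonnegative. It vanishes at $\tau_w$, because $h_w\le H_w\le y_w$. It is therefore nondecreasing on $[\tau_w,s']$.

\step{Upper bound.} Suppose that $y_w(t)-H_w(t)$ has a positive maximum over $V\times[s,s']$. Let $t$ be the first time at which it is attained. Among the traits that attain it at $t$, choose $w$ with the largest $y_w(t)$. Then $y_w(t)>0$ and $t>\tau_w$. Also $y_w(t)>p_w(t)$: if $y_w(t)=y_u(t)-1/\alpha$ for some $u\to w$, then $u$ would attain the maximum too, since $H_w\ge H_u-1/\alpha$. By \eqref{slope}, $y_w-h_w$ is constant just before $t$. So $y_w-H_w$ is nonincreasing there, which contradicts the choice of $t$. Hence $y=H$.

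\step{Appearance times.} If $y_w(s)>0$, then $\tau_w=s$, as required. Otherwise $p_w(s)<0$ by regularity, and the time in \eqref{twk} is the first zero $t_w$ of $p_w$ after $s$. By Lemma \ref{lem:rules}(b), $w$ is absent on $[s,t_w)$, so $\tau_w\ge t_w\wedge s'$. If $t_w<s'$, then $p_w$ is convex on $[s,s']$ with $p_w(s)<0=p_w(t_w)$. So $y_w\ge p_w>0$ on $(t_w,s']$. Thus $\tau_w=t_w\wedge s'$, and $y=H$ is formula \eqref{beta}.

\step{Absence at $s'$.} Let $w$ be as in the last assertion. If $f_w<0$, apply Lemma \ref{lem:rules}(c) on a short interval that ends slightly before $s'$, and then Lemma \ref{lem:rules}(b). If $f_w>0$, then $0=y_w(s')\ge h_w(s')$ forces $y_w(s)=0$ and $\tau_w=s'$. So $p_w<0$ on $[s,s']$, and Lemma \ref{lem:rules}(b) applies.
\end{proof}

\subsection{From one invasion to the next}
There is nothing to prove if the construction stops in (i). Otherwise we establish the following statement for each $k$ such that $s_k<\infty$ and the construction has not stopped at or before $s_k$.
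\begin{itemize}
\item[$(\mathrm H_k)$] We have $y=\beta$ on $[0,s_k]$, and $s_k$ is regular. Along a subsequence, there are times $\rho_K$ with $\rho_K/L\to s_k$ such that $X(\rho_K)$ converges to a point with support $\bu_k$.
\end{itemize}
The times $\rho_K$ will be admissible in Lemma \ref{lem:dens}(b). Note that $\bu_k=\{w:\beta_w(s_k)=1\}$.

\step{Initialisation.} Time $0$ is regular by Assumption \ref{ass}(2) and Remark \ref{rem:init}. If $|\bv_0|\ge2$, take $\rho_K=0$. If $\bv_0=\{v\}$, let $\rho_K$ be the first time after $1$ at which $X_v\ge\bar n_v(\bv_0)/2$. Suppose that $\rho_K\ge\delta L$ along a subsequence. We may take $\delta>0$ so small that $y_v>0$ and $y_w<1$ for $w\ne v$ on $[0,\delta]$. Then $g_v(X)\ge(b_v-d_v)/2-o(1)$ on $[1,\delta L)$, where $b_v>d_v$. Lemma \ref{lem:rules}(a) yields $y_v(\delta)>y_v(0)=1$, which is impossible. So $\rho_K=o(L)$, and $(\mathrm H_0)$ holds.

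\smallskip
Now assume $(\mathrm H_k)$, and write $\bar n=\bar n(\bu_k)$ and $f_w=f_{w,\bv_k}$.

\step{Step 1: the new equilibrium is reached.} By Lemma \ref{lem:dens}(b), $X(\rho_K+\cdot)$ converges to a solution of \eqref{LV} with support $\bu_k$, and this solution tends to $\bar n$. If $\sigma_K-\rho_K\to\infty$ slowly enough, we therefore have $\sigma_K/L\to s_k$ and $X(\sigma_K)\to\bar n$.

Fix $\eta>0$ so small that the ball $\BB=\{x\in\R_+^V:|x-\bar n|\le\eta\}$ has the following properties:
\begin{itemize}
\item for $x\in\BB$, we have $x_v>0$ if $v\in\bv_k$, and $|g_w(x)-f_w|\le|f_w|/2$ if $w\notin\bv_k$;
\item the compact set $\BB\cap\R_+^{\bv_k}$ lies in the basin of attraction of $\bar n$.
\end{itemize}
An asymptotically stable equilibrium attracts compact subsets of its basin uniformly. Starting a solution at time $-t$ and letting $t\to\infty$, we deduce:
\begin{equation}\label{isolated}
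\text{if $n$ solves \eqref{LV} and $n(t)\in\BB\cap\R_+^{\bv_k}$ for all $t\le0$, then $n(0)=\bar n$.}
\end{equation}
Let $\theta_K=\inf\{t\ge\sigma_K:X(t)\notin\BB\}$. Along a subsequence, $\theta_K/L\to\theta\in[s_k,\infty]$.

\step{Step 2: before the exit time.} We claim that
\begin{equation}\label{below}
y_w(t)<1\qquad\text{for }w\notin\bv_k\text{ and }s_k<t<\theta .
\end{equation}
If $y_w(t)=1$, then $y_w>p_w\vee0$ near $t$. By Lemma \ref{lem:rules}(a) and the choice of $\BB$, $y_w$ is strictly monotone near $t$. It then exceeds $1$ on one side of $t$, contrary to \eqref{obstacle}.

Next let $t_K/L\to t\in(s_k,\theta)$. Any limit of $X(t_K+\cdot)$ is a solution on $\R$ that stays in $\BB$, and by \eqref{below} its support is $\bv_k$. So \eqref{isolated} gives $X(t_K)\to\bar n$. This proves that
\begin{equation}\label{densities}
X(tL)\to\bar n\quad\text{locally uniformly in }t\in(s_k,\theta).
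\end{equation}
By Lemma \ref{lem:phase} and Remark \ref{rem:unique}, $y$ coincides up to time $\theta$ with the solution of \eqref{beta}--\eqref{twk} started from $\beta(s_k)$. By \eqref{below}, $s_{k+1}\ge\theta$. If $\theta=\infty$, the induction ends here.

\step{Step 3: the exit is the next invasion.} Let $\theta<\infty$. Since $X(\sigma_K+\cdot)$ converges to the constant solution $\bar n$, we have $\theta_K-\sigma_K\to\infty$. Along a subsequence, $X(\theta_K+\cdot)$ therefore converges to a solution $n$ on $\R$ with
\[
n(t)\in\BB\ \text{ for all }t\le0,\qquad n(0)\ne\bar n .
\]
If $w$ is unfit, then $n_w(0)\le\eta\,e^{f_wt/2}$ for all $t>0$, so $n_w\equiv0$. By \eqref{isolated}, some fit trait $l$ must have $n_l(0)>0$, and hence $y_l(\theta)=1$. No trait of $\bu_k$ is fit, because $\bar n$ attracts the solutions with support $\bu_k$. So $y_l(s_k)<1$, and $\theta>s_k$. Together with Step 2, this shows that $\theta=s_{k+1}$ and $y=\beta$ on $[s_k,s_{k+1}]$.

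\step{Step 4: the induction continues.} Suppose that the construction does not stop at $s_{k+1}$. As (iv)(a) does not occur, $l=l_{k+1}$, and every other $w\notin\bv_k$ has $y_w(\theta)<1$. So $n(0)$ has support $\bu_{k+1}$, and $\theta_K$ serves as the next $\rho_K$. As (iv)(c) and (iv)(d) do not occur, every trait $w$ with $y_w(\theta)=0$ has $y_w=0$ just before $\theta$ and $p_w(\theta)<0$. It is not resident, so $f_w\ne0$, and it is absent at $\theta$ by Lemma \ref{lem:phase}. Thus $s_{k+1}$ is regular, and $(\mathrm H_{k+1})$ holds.

\smallskip
We have shown that $y=\beta$ on $[0,T_0)$. Since $y$ is continuous, this extends to $T_0$ if $T_0<\infty$, also when the invasion times accumulate. This proves Theorem \ref{thm}, and \eqref{densities} proves Proposition \ref{prop}.\qed

\begin{remark}\label{rem:reappear}
With the narrower rule (d) printed in \cite{CKS}, a phase may start at a time $s$ at which a trait $w$ reappears, so that $y_w(s)=p_w(s)=0$ and $t_w=s$. The proof of Lemma \ref{lem:phase} uses regularity trait by trait, and only in its last two steps. It goes through for such a $w$ in two cases.
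\begin{itemize}
\item If $w$ is unfit in the new phase, then $h_w\le0$ whatever $\tau_w$ is. So $H$ does not depend on $\tau_w$, and the last step does not use regularity.
\item If $y_u(s)=d(u,w)/\alpha$ for some fit $u\ne w$, then $y_w\ge h_u-d(u,w)/\alpha>0$ on $(s,s']$. So $\tau_w=s=t_w$, and the last step does not concern $w$.
\end{itemize}
The construction therefore has to be stopped only in the remaining case, where $w$ is fit and no such $u$ exists. This is the case of Example \ref{ex2}.
\end{remark}

\appendix
\section{Martingale estimates}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Fix $T>0$. The total birth rate is at most $B|N|$, so $|N|$ has finite moments on bounded time intervals, and the processes $M^\phi$ below are square integrable martingales. By \eqref{driftX},
\[
\LL|X|\le C-\frac\kappa2|X|^2,\qquad\LL\log(1+|N|)\le\frac{\LL|N|}{1+|N|}\le B-\frac\kappa2|X| .
\]
Integrating, taking expectations and using $|X(0)|=K^{o(1)}$, we get
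\begin{equation}\label{moments}
\E\int_0^{TL}|X|^2\,dt\le K^{o(1)},\qquad\E\log(1+|N(TL)|)+\frac\kappa2\,\E\int_0^{TL}|X|\,dt\le CL .
\end{equation}

(a) Both functions have the form $\phi=\log Z$, where $Z=1+\sum_vq_vN_v$ with $q_v\in[0,1]$. Write $\LL\phi=A^+-A^-$, where $A^+\ge0$ comes from births and $A^-\ge0$ from deaths. A death of trait $v$ lowers $\phi$ by at most $2q_v/Z$, so
\[
A^-\le2\max_vD_v\le C(1+|X|).
\]
All jumps of $\phi$ have size at most $\log2<1$, so their squares are bounded by their sizes. Therefore $\langle M^\phi\rangle$ grows at rate at most $A^++A^-=\LL\phi+2A^-$, and by \eqref{moments},
\[
\E\langle M^\phi\rangle_{TL}\le\E\,\phi(N(TL))+C\,\E\int_0^{TL}(1+|X|)\,dt\le CL .
\]
Doob's inequality gives $\E\sup_{t\le TL}M^\phi(t)^2\le CL$.

(b) The jumps of $X_w$ have size $1/K$ and occur at rate at most $CK(1+|X|^2)$. By Doob's inequality and \eqref{moments}, $\E\sup_{t\le TL}M^{X_w}(t)^2\le K^{-1+o(1)}$.

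(c) The expected number of such mutants up to time $TL$ is at most $TL\cdot L^{-2}=T/L$.

Taking $T=1/\eps$, we see that for each fixed $\eps>0$ the three assertions hold with $\eps$ in place of $\eps_K$, with probability tending to $1$. They therefore hold for some sequence $\eps_K\to0$.
\end{proof}

\end{document}
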